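\documentclass{article}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\zero}{\mathbf{0}}

\title{A short proof of Chan's formula for the distinguishing number of the direct product action}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A coloring is distinguishing for a permutation group if the identity is the only group element that preserves it. Chan found a recursive formula for the fewest colors in a distinguishing coloring of the $m\times n$ grid, acted on by $S_m\times S_n$. We prove this formula by one induction that starts from a single row. The inductive step transposes a grid and then adds constant columns and complementary pairs of columns. It works in the same way for every number of colors and every grid size, and it needs no auxiliary family of colorings. We also include a brief proof of Chan's formula for the wreath product action.
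\end{abstract}

\section{Introduction}

Suppose that a group $G$ acts faithfully on a set $X$. By an {\em $r$-coloring} of $X$ we mean any map $X\to\{0,\ldots,r-1\}$; some colors may go unused. Call a coloring {\em distinguishing} if its stabilizer in $G$ is trivial. The least $r$ for which such an $r$-coloring exists is the {\em distinguishing number} $D_G(X)$, and we put $D_G(X)=\infty$ if there is none.

This invariant was defined for graphs by Albertson and Collins \cite{ac} and for group actions by Tymoczko \cite{ty}. In \cite{chan}, Chan computed it for wreath products and, in her main theorem, for $S_m\times S_n$ acting on the $m\times n$ grid. For $m\ne n$ the latter is the distinguishing number of the graph $K_m\,\square\,K_n$. In that language it was also determined by Fisher and Isaak \cite{fi}, who built on work of Harary and Ranjan \cite{hr}, and by Imrich, Jerebic, and Klav\v{z}ar \cite{ijk}, who built on \cite{ik}.

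The earlier proofs for the grid have two stages. They first construct distinguishing $k$-colorings directly for a middle range of widths, roughly $m\le n\le k^m-m$. They then reach the extreme widths by transposing and taking complements. We show that the first stage can be dropped. If a distinguishing coloring has $t$ columns and a row of zeros, then it can be widened to any width up to $k^m-t$, and the wider grid can be given a column of zeros. Transposing turns that column into the row of zeros needed to repeat the process.

Section \ref{wreath} treats the wreath product. The argument there is Chan's in condensed form, and we include it so that both of her formulas are covered. Section \ref{direct}, which is independent of it, contains the new proof. Section \ref{discussion} compares that proof with the earlier ones and says which ideas are borrowed. None of our proofs relies on a cited result.

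Actions are written as exponents, and $[n]=\{1,\ldots,n\}$. Statement numbers from \cite{chan} refer to the arXiv version.

\section{The wreath product action}\label{wreath}

Let $G$ and $H$ be permutation groups on nonempty, possibly infinite, sets $X$ and $Y$. The group $G\wr_Y H$ consists of the pairs $(\varphi,h)$ with $\varphi\colon Y\to G$ and $h\in H$, acting on $X\times Y$ by $(x,y)\mapsto(x^{\varphi(y)},y^h)$. The group $G$ acts on colorings of $X$ by $c^g(x^g)=c(x)$. Write $n_r$ for the number of distinguishing $r$-colorings of $X$, and $q_r$ for the number of $G$-orbits that they form.

\begin{thm}[{\cite[Theorem 2.3]{chan}}]
If $d=D_H(Y)$ is finite, then $D_{G\wr_Y H}(X\times Y)$ is the least $r$ with $q_r\ge d$, or $\infty$ if no $r$ has this property.
\end{thm}

\begin{proof}
An $r$-coloring $C$ of $X\times Y$ is a family of $r$-colorings $c_y=C(\cdot,y)$ of $X$. It is preserved by $(\varphi,h)$ exactly when
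$$c_y^{\varphi(y)}=c_{y^h}\quad\text{for all }y\in Y.$$
For $h=1$, these equations force $\varphi$ to be trivial if and only if every $c_y$ is distinguishing. For any given $h$, they have a solution $\varphi$ if and only if $h$ preserves the map sending $y$ to the orbit of $c_y$. So $C$ is distinguishing if and only if every $c_y$ is distinguishing and their orbits, regarded as colors, distinguish $Y$. There are $q_r$ orbits to choose from, so this can be arranged if and only if $q_r\ge d$.
\end{proof}

Chan writes the condition as $n_r\ge d|G|$. For finite $G$ this is the same, since $n_r=q_r|G|$. For infinite $G$ her inequality should be read as $q_r\ge d$, which is what her proof uses, and not as a comparison of cardinals. For instance, $(\mathbb{Z}/2\mathbb{Z})^{\mathbb{N}}$ acting on countably many disjoint pairs has $n_2=2|G|$ but $q_2=1$.

\section{The direct product action}\label{direct}

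We now let $S_m\times S_n$ act on the grid $[m]\times[n]$ by permuting its $m$ rows and its $n$ columns. The answer is stated in terms of the following function.

\begin{lemma}\label{l:f}
For each $k\ge2$, the rules $f_k(1)=0$ and
$$f_k(m)=\min\{\,t \mid 1\le t<m \text{ and } m\le k^t-f_k(t)\,\}\qquad(m\ge2)$$
define a function on the positive integers, and $f_k(m)<m$ for all $m$.
\end{lemma}

\begin{proof}
Let $m\ge2$. By induction, $k^{m-1}-f_k(m-1)\ge 2(m-1)-(m-2)=m$. Hence the set above contains $m-1$.
\end{proof}

For $m\ge2$, the value $t=1$ qualifies exactly when $m\le k$. Thus $f_k(m)=1$ for $2\le m\le k$, and for $m>k$ the minimum is taken over $1<t<m$. This is Chan's definition of $f_k$; we have only added the value at $1$.

\begin{thm}[{\cite[Theorem 3.2]{chan}}]\label{t:main}
Let $m\ge2$ and $n\ge1$. Some integer $k\ge2$ satisfies
\begin{equation}\label{e:range}
f_k(m)\le n\le k^m-f_k(m),
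\end{equation}
and the least such $k$ equals $D_{S_m\times S_n}([m]\times[n])$.
\end{thm}

Fix $k\ge2$, and write $f=f_k$ and $K=\{0,\ldots,k-1\}$. We call the elements of $K^m$ {\em words}, and denote the all-zero word by $\zero$. The group $S_m$ acts on words by permuting coordinates. A set $A\subseteq K^m$ is {\em rigid} if the identity is the only element of $S_m$ that maps $A$ onto itself. A set and its complement have the same stabilizer, so $A$ is rigid if and only if $K^m\setminus A$ is.

\begin{lemma}\label{l:columns}
A $k$-coloring of the $m\times n$ grid is distinguishing if and only if its columns are distinct and form a rigid subset of $K^m$.
\end{lemma}

\begin{proof}
Two equal columns could be swapped, so assume that the columns are distinct. Then no nontrivial column permutation preserves the coloring by itself. A row permutation can be undone by a column permutation exactly when it maps the set of columns onto itself.
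\end{proof}

The same statement holds for rows. So if the words of a rigid set $A\subseteq K^m$ of size $n\ge1$ are written as the columns of a grid, the rows form a rigid subset of $K^n$ of size $m$. We call this set a {\em transpose} of $A$. If $\zero\in A$, then all words of the transpose vanish in a common coordinate.

The next lemma is the only construction we need.

\begin{lemma}\label{l:widen}
Let $A\subseteq K^m$ be a rigid set whose words all vanish in a common coordinate. If $|A|<n\le k^m-|A|$, then $K^m$ has a rigid subset of size $n$ that contains $\zero$.
\end{lemma}

\begin{proof}
The only constant word that can lie in $A$ is $\zero$. Deleting it keeps $A$ rigid and enlarges the range of $n$, so we may assume that $A$ has no constant word.

For $v\in K^m$, let $\bar v=(k-1-v_1,\ldots,k-1-v_m)$. This involution commutes with $S_m$ and splits the nonconstant words into pairs $\{v,\bar v\}$. No pair lies inside $A$, since $v$ and $\bar v$ never vanish in the same coordinate. Hence $A$ meets exactly $|A|$ pairs. If $p$ is the number of remaining pairs, then $k^m=2|A|+2p+k$, and so $1\le n-|A|\le k+2p$. Because $k\ge2$, we can write
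$$n-|A|=i+2j\qquad\text{with } 1\le i\le k \text{ and } 0\le j\le p.$$
Form $B$ by adding to $A$ any $i$ constant words that include $\zero$, and any $j$ of the remaining pairs. Then $|B|=n$, and
$$A=\{\,v\in B\mid v\text{ is nonconstant and }\bar v\notin B\,\}.$$
Every element of $S_m$ that preserves $B$ therefore preserves $A$, so $B$ is rigid.
\end{proof}

We can now find all sizes of rigid sets.

\begin{prop}\label{p:sizes}
For $m\ge1$, the set $K^m$ has a rigid subset of size $n$ if and only if $f(m)\le n\le k^m-f(m)$. When $n$ is in this range and $n>f(m)$, the subset can be chosen to contain $\zero$.
\end{prop}

\begin{proof}
We use induction on $m$. The case $m=1$ holds because $f(1)=0$ and every subset of $K$ is rigid. Let $m\ge2$, and put $t=f(m)$.

Suppose that $A\subseteq K^m$ is rigid of size $n$. Then $n\ge1$, since the empty set is not rigid. If $n<t$, the inductive hypothesis applied to a transpose of $A$ gives $m\le k^n-f(n)$, contrary to the minimality of $t$. So $n\ge t$. The same argument for $K^m\setminus A$ gives $k^m-n\ge t$.

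Conversely, Lemma \ref{l:f} gives $f(t)<t<m\le k^t-f(t)$. By induction, $K^t$ has a rigid subset of size $m$ that contains $\zero$. A transpose of it is a rigid subset of $K^m$ of size $t$ whose words vanish in a common coordinate. This settles $n=t$, and Lemma \ref{l:widen} settles $t<n\le k^m-t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
By Lemma \ref{l:columns} and Proposition \ref{p:sizes}, an integer $k\ge2$ satisfies \eqref{e:range} if and only if the $m\times n$ grid has a distinguishing $k$-coloring. Such a coloring exists for $k=mn$, where each cell can have its own color. None exists for $k=1$, because $m\ge2$.
\end{proof}

As an illustration, take $k=2$ and $m=6$. We have $f(6)=3$, $f(3)=2$, and $f(2)=1$. The induction alternately transposes and widens, with the added columns shown to the right of the bar:
$$
\begin{pmatrix}0&1\end{pmatrix}
\to
\left(\begin{array}{c|cc}0&0&1\\1&0&1\end{array}\right)
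\to
\left(\begin{array}{cc|cccc}0&1&0&1&1&0\\0&0&0&1&0&1\\1&1&0&1&0&1\end{array}\right).
$$
The transpose of the last grid is a $6\times3$ grid with a row of zeros. It widens to a distinguishing $2$-coloring of the $6\times n$ grid for every $n$ with $3<n\le61$.

\section{Discussion and open questions}\label{discussion}

Much of the framework above is old. Transposition and complementation are used in \cite{chan, fi, hr, ijk}, and the half of Proposition \ref{p:sizes} that excludes sizes is the argument of \cite[Lemmas 3.3--3.6]{chan}. The idea of adding columns that cannot be confused with the original ones appears in \cite[Lemma 3.7]{chan}, where the new columns come from other $S_m$-orbits, and in Boutin's work on hypercubes \cite{boutin}, where they have other weights. Complementary pairs are not new either. As we recall them, \cite{ik, ijk} cover the middle range by adding such pairs to a staircase matrix, so that its row sums stay distinct. We have not been able to consult those two papers directly, and our account of their method is from memory.

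What we believe to be new is the form of Lemma \ref{l:widen} and its use in the induction. The original columns are recovered as the unpaired ones, so row sums play no role. The lemma can therefore start from a grid of the least possible width, where there are usually too few columns for the row sums to be distinct. Moreover, its conclusion is the transpose of its hypothesis, so it supplies its own starting grids.

This removes several parts of the earlier arguments. For the middle range, Chan uses five cases of explicit $2$-colorings, with bounds on binomial coefficients, and then a second induction on $k$. Fisher and Isaak use a four-case induction to build matrices with distinct degrees. We do not treat the middle range separately, by a staircase or otherwise. For the widths $n<m$, Chan needs the monotonicity of $k^t-f_k(t)$, and Fisher and Isaak need logarithmic estimates. These are also unnecessary here, since our construction transposes only at $t=f_k(m)$, where the required inequality is the definition of $f_k$.

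The proof of Lemma \ref{l:widen} remains valid if rigidity is defined using any subgroup of $S_m$. It may therefore help with Chan's question about general direct products. In particular, Fisher and Isaak \cite{fi2} determine the distinguishing number of a product of several complete graphs to within one, and exactly in most cases. Can widening and transposing give an exact recursion for $S_l\times S_m\times S_n$ acting on $[l]\times[m]\times[n]$?

\end{document}
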